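\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\W{\mathbb W}
\def\PP{\mathscr P}\def\L{\mathscr L}\def\F{\mathscr F}\def\D{\mathscr D}
\def\d{\mathrm d}\def\e{\mathrm e}\def\Ent{{\rm Ent}}\def\Hess{{\rm Hess}}
\def\<{\langle}\def\>{\rangle}\def\vv{\varepsilon}\def\ki{\kappa_\infty}
\title{\bf Exponential Convergence in Entropy and Wasserstein for McKean-Vlasov SDEs: Necessary and Sufficient Conditions and the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
For non-degenerate or degenerate McKean-Vlasov SDEs satisfying the log-Harnack inequality, we determine when the estimate of Ren and Wang,
$$\W_2(\mu_t,\pi)^2+\Ent(\mu_t|\pi)\le c\e^{-2\lambda t}\min\{\W_2(\mu_0,\pi)^2,\Ent(\mu_0|\pi)\},\quad t\ge1,$$
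holds for the laws $\mu_t$ of the solutions and an invariant probability measure $\pi$. For bounded noise, the Talagrand inequality assumed in their criterion is shown to be redundant. If the coefficients are differentiable at $\pi$, the supremum of the admissible $\lambda$ is the minimum of the spectral gap of the linearized equation and the rate of return from infinity. Under a necessary confinement condition, a granular media or Vlasov-Fokker-Planck equation satisfies the estimate if and only if its stationary solution is unique and non-degenerate. No convexity, and no smallness of the interaction, is assumed.
\end{abstract}

\section{Introduction}

Exponential decay of the free energy for the granular media equation was proved by Carrillo, McCann and Villani \cite{CMV} under convexity conditions, and by Guillin, Liu, Wu and Zhang \cite{GLWZ} for non-convex potentials with weak interaction. This equation describes the law of a special McKean-Vlasov SDE
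\begin{equation}\label{E}
\d X_t=b(X_t,\L_{X_t})\d t+\sigma(X_t,\L_{X_t})\d B_t
\end{equation}
on $\R^d$, where $B_t$ is a Brownian motion and $\L_{X_t}$ is the law of $X_t$. Let $\PP_2$ be the set of probability measures with $\|\mu\|_2:=\mu(|\cdot|^2)^{1/2}<\infty$, let $\W_p$ be the $L^p$-Wasserstein distance and $\Ent$ the relative entropy, and write $P_t^*\mu=\L_{X_t}$ when $\L_{X_0}=\mu$. For an invariant measure $\pi\in\PP_2$ put
$$w(\mu):=\W_2(\mu,\pi),\qquad H(\mu):=\Ent(\mu|\pi).$$
Ren and Wang \cite{RW} studied the following property: for some constant $c$,
\begin{equation}\tag{$E_\lambda$}
w(P_t^*\mu)^2+H(P_t^*\mu)\le c\e^{-2\lambda t}\min\{w(\mu)^2,H(\mu)\},\quad t\ge1,\ \mu\in\PP_2.
\end{equation}
They deduced it from exponential convergence in either $w$ or $H$, assuming the log-Harnack and Talagrand inequalities. They applied this criterion to weakly interacting granular media equations and to uniformly dissipative SDEs, both non-degenerate and degenerate.

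Such estimates have since been obtained for distribution dependent noise by Huang and Wang \cite{HW}, and for partially dissipative drifts with small interaction by Huang, Kopfer, Monmarch\'e and Ren \cite{HKR,HKMR}. Smallness conditions for convergence in weaker distances can be found in \cite{EGZ,HWX}. For gradient systems, Monmarch\'e and Reygner \cite{MR} derive convergence from nonlinear log-Sobolev inequalities, which they verify for the double-well model up to the critical temperature; see also \cite{M}.

A second line of work, going back to Tamura \cite{Ta}, linearizes the equation. Cormier \cite{Co} characterizes local stability in $\W_1$ by a spectral condition, for non-degenerate additive noise. Zhang \cite{Z} deduces local convergence in a Kantorovich-Rubinstein metric from the decay of the linearized semigroup. Wang and Chizat \cite[Section 3.1.3]{WC} conjecture that the linearized spectrum gives the exact local rate of mean-field Langevin dynamics.

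In this paper we give necessary and sufficient conditions for the global estimate $(E_\lambda)$, and identify its optimal rate. The main tool is Lemma \ref{L3}, which turns an entropy contraction with an additive defect into one whose defect is the squared total variation, losing only a universal factor. This yields the Talagrand inequality without any curvature bound. It also reduces convergence in $\W_2$ and entropy to convergence in $\W_1$, where linearization is possible, with no loss in the rate.

Section 2 contains the results and examples. The three theorems are proved in Sections 3--5 respectively.

\section{Main results and examples}

\subsection{A criterion without the Talagrand inequality}

\begin{enumerate}
\item[$(A_1)$] $b$ is continuous on $\R^d\times\PP_2$, $\sigma$ is bounded, and for some $K>0$ we have $|b(0,\mu)|\le K(1+\|\mu\|_2)$ and
$$\<b(x,\mu)-b(y,\nu),x-y\>^++\|\sigma(x,\mu)-\sigma(y,\nu)\|^2\le K\{|x-y|^2+\W_2(\mu,\nu)^2\}.$$
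\end{enumerate}
Then \eqref{E} is well-posed in $\PP_2$, see \cite{W18,RW}. Let $\pi\in\PP_2$ be an invariant measure, not assumed unique. Put $\bar b=b(\cdot,\pi)$ and $\bar\sigma=\sigma(\cdot,\pi)$. The frozen SDE
$$\d\bar X_t=\bar b(\bar X_t)\d t+\bar\sigma(\bar X_t)\d B_t$$
has a Markov semigroup $\bar P_t$ with $\pi\bar P_t=\pi$. We assume the log-Harnack inequality, in entropy form, for both equations.
\begin{enumerate}
\item[$(A_2)$] There is $c_0>0$ such that $H(P_1^*\mu)\le c_0w(\mu)^2$ and $\Ent(\delta_x\bar P_1|\delta_y\bar P_1)\le c_0|x-y|^2$ for all $\mu\in\PP_2$ and $x,y\in\R^d$.
\end{enumerate}
Under $(A_1)$, this is known in the following two classes, each of which contains its frozen equations.
\begin{itemize}
\item $\sigma=\sigma(x)$ is uniformly elliptic, and $b$ is $\W_2$-Lipschitz in $\mu$ uniformly in $x$ \cite[Section 4]{W18}.
\item \eqref{E} is a stochastic Hamiltonian system with Lipschitz drift and invertible constant noise in the velocity, under the Kalman rank condition \cite[Section 5.1]{RW}.
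\end{itemize}
See \cite{HW} for distribution dependent noise. Define the \emph{rate of return from infinity} by
$$\ki:=\sup\Big\{\kappa>0:\ \sup_{t\ge0,\,\mu\in\PP_2}\frac{\|P_t^*\mu\|_2}{1+\e^{-\kappa t}\|\mu\|_2}<\infty\Big\}\in[0,\infty],\qquad\sup\emptyset:=0,$$
and let
$$D(\mu):=\W_1(\mu,\pi)+\sup_x\big\{|b(x,\mu)-\bar b(x)|+\|\sigma(x,\mu)-\bar\sigma(x)\|\big\}.$$

\begin{thm}\label{T1} Assume $(A_1)$ and $(A_2)$.
\begin{enumerate}
\item[$(1)$] If $\ki>0$, the Talagrand inequality $w(\mu)^2\le CH(\mu)$ holds for some $C$ and all $\mu$.
\item[$(2)$] For $\lambda>0$, $(E_\lambda)$ is equivalent to each of the following estimates, required for some $c,t_1$ and all $t\ge t_1$, $\mu\in\PP_2$:
\begin{align}
w(P_t^*\mu)&\le c\e^{-\lambda t}w(\mu),\label{EW}\\
H(P_t^*\mu)&\le c\e^{-2\lambda t}H(\mu).\label{EH}
\end{align}
Each of them implies $\ki\ge\lambda$.
\item[$(3)$] For any $\kappa\in(0,\ki)$ there is $C$ such that
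\begin{equation}\label{DF}
w(P_t^*\mu)\le C\e^{-\kappa t}w(\mu)+C\sup_{s\le t}\e^{-\kappa(t-s)}D(P_s^*\mu),\quad t\ge0,\ \mu\in\PP_2.
\end{equation}
\end{enumerate}
\end{thm}

Assertion (2) removes the Talagrand inequality from the criterion \cite[Theorem 2.1]{RW}. Accordingly, in \cite[Theorem 2.3]{RW} the curvature condition can be dropped, and $\sigma\in C_b^2$ can be weakened to boundedness. By (3), if the coefficients are $\W_1$-Lipschitz in $\mu$, then any estimate $\W_1(P_t^*\mu,\pi)\le c\e^{-\lambda t}w(\mu)$ with $0<\lambda<\ki$ improves to $(E_\lambda)$ with the same $\lambda$.

The boundedness of $\sigma$ cannot be omitted. The equation $\d X_t=-2X_t\d t+(1+X_t^2)^{1/2}\d B_t$ satisfies $(A_2)$ and \eqref{EW}, with $\pi\propto(1+x^2)^{-3}\d x$. For $\mu=\pi(\cdot\,|x>r)$ we have $H(\mu)=O(\log r)$, while the mean of $P_1^*\mu$ exceeds $\e^{-2}r$. So $(E_\lambda)$ fails.

\subsection{Necessary and sufficient conditions and the optimal rate}

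We add differentiability, at the measure $\pi$ only.
\begin{enumerate}
\item[$(A_3)$] $\bar b$ and $\bar\sigma$ are $C^1$. There is a continuous function $\beta=(\beta^b,\beta^\sigma)$ of $(x,y)$, with $\nabla_y\beta$ bounded and continuous, such that as $w(\mu)\to0$,
$$\varrho(\mu):=\sup_x\big|(b,\sigma)(x,\mu)-(\bar b,\bar\sigma)(x)-(\mu-\pi)(\beta(x,\cdot))\big|=o(w(\mu)).$$
\end{enumerate}
Let $L_0^2=\{g\in L^2(\pi):\pi(g)=0\}$, with norm $\|\cdot\|$. Spectra refer to its complexification. By Theorem \ref{T1}, the condition $\ki>0$ below is necessary for $(E_\lambda)$.

\begin{thm}\label{T2} Assume $(A_1)$--$(A_3)$ and $\ki>0$.
\begin{enumerate}
\item[$(1)$] There is a unique bounded operator $S$ on $L_0^2$ such that
$$\pi(\phi Sg)=\lim_{\vv\downarrow0}\vv^{-1}\big\{P_1^*((1+\vv g)\pi)-\pi\big\}(\phi)$$
for bounded $g\in L_0^2$ and $\phi\in C_b^1$. Its essential spectral radius is at most $\e^{-\ki}$. We denote its spectral radius by $\e^{-\lambda_1}$.
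\item[$(2)$] $(E_\lambda)$ holds for some $\lambda>0$ if and only if
\begin{enumerate}
\item[{\rm(a)}] for every $\mu\in\PP_2$, $\pi$ is a weak accumulation point of $P_t^*\mu$ as $t\to\infty$, and
\item[{\rm(b)}] $S$ has no eigenvalue of modulus at least $1$.
\end{enumerate}
In this case
$$\sup\{\lambda:\ (E_\lambda)\text{ holds}\}=\min\{\lambda_1,\ki\}.$$
\item[$(3)$] Suppose that {\rm(a)} and {\rm(b)} hold, $\lambda_1<\ki$, $\sigma$ does not depend on $\mu$, and $\varrho(\mu)=O(w(\mu)^2)$ as $w(\mu)\to0$. Then $(E_{\lambda_1})$ holds if and only if $\sup_k\e^{\lambda_1k}\|S^k\|<\infty$.
\end{enumerate}
\end{thm}

The constant $c$ in $(E_\lambda)$ comes from compactness and is not explicit. We do not decide whether the supremum is attained when $\ki\le\lambda_1$.

In general (a) cannot be replaced by uniqueness of $\pi$. For $\d X_t=\{\E X_t-X_t+F(\E X_t)\}\d t+\d B_t$, the mean solves $\dot m=F(m)$, and a planar field $F$ may have a single, linearly stable zero together with a periodic orbit. For granular media equations the replacement is possible.

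\subsection{Non-degenerate and degenerate granular media equations}

Let $V\in C^2(\R^d)$ with $\nabla V$ of polynomial growth. Let $W\in C^2(\R^d\times\R^d)$ be symmetric with bounded Hessian, and put $W\circledast\mu=\int W(\cdot,y)\mu(\d y)$. We consider two cases.
\begin{enumerate}
\item[(I)] The equation $\partial_t\rho_t={\rm div}\{a\nabla\rho_t+\rho_ta\nabla(V+W\circledast\rho_t)\}$, that is, \eqref{E} with
$$\sigma=\sqrt{2a},\qquad b(\cdot,\mu)={\rm div}\,a-a\nabla(V+W\circledast\mu).$$
Here $a\in C_b^2$ is symmetric and uniformly elliptic, and $\<b(x,\mu)-b(y,\mu),x-y\>\le K|x-y|^2$. For $a=I_d$ the last condition says that $\Hess_V$ is bounded below.
\item[(II)] The Vlasov-Fokker-Planck system on $\R^{2d}$, with $\gamma>0$ and $\Hess_V$ bounded:
$$\d X_t=Y_t\d t,\qquad\d Y_t=-\nabla(V+W\circledast\L_{X_t})(X_t)\d t-\gamma Y_t\d t+\sqrt{2\gamma}\,\d B_t.$$
\end{enumerate}
In both cases $(A_1)$--$(A_3)$ hold at any invariant measure in $\PP_2$, with $\varrho=0$. As recalled in Section 5, these measures are $\pi=\rho$ in (I) and $\pi=\rho\otimes N(0,I_d)$ in (II), where
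\begin{equation}\label{SC}
\rho\in\PP_2,\qquad\rho(\d x)\propto\e^{-V(x)-W\circledast\rho(x)}\d x.
\end{equation}
Given such a $\pi$, let $\bar L$ be the generator of the frozen SDE and $\bar L^*$ its adjoint in $L^2(\pi)$. Put
$$\tilde W(x,x')=W(x,x')-W\circledast\rho(x)-W\circledast\rho(x')+\rho^{\otimes2}(W).$$
In (II), functions of the position are also regarded as functions on $\R^{2d}$. Let $\mathcal W$ be the integral operator on $L^2(\pi)$ with kernel $\tilde W$, and $A:=I+\mathcal W$. On $L_0^2$, $A$ is the Hessian of the free energy at $\pi$. We call $\rho$ \emph{non-degenerate} if $A$ is injective. This property is the same in both cases, and does not depend on $a$ or $\gamma$.

\begin{thm}\label{T3} In both {\rm(I)} and {\rm(II)}, the following are equivalent.
\begin{enumerate}
\item[$(1)$] $(E_\lambda)$ holds for some $\pi\in\PP_2$ and $\lambda>0$.
\item[$(2)$] $\ki>0$, and \eqref{SC} has exactly one solution, which is non-degenerate.
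\end{enumerate}
In this case $A$ is positive and invertible, $S=\exp(\bar L^*A)$, and the supremum of the admissible $\lambda$ is $\min\{\lambda_1,\ki\}$. In case {\rm(I)},
\begin{equation}\label{VF}
\lambda_1=\inf_{0\ne u\in C_b^1\cap L_0^2}\frac{\pi(\<a\nabla u,\nabla u\>)}{\pi(uA^{-1}u)},
\end{equation}
and $(E_{\lambda_1})$ holds whenever $\lambda_1<\ki$.
\end{thm}

Thus the smallness condition and the uniform log-Sobolev inequality in \cite[Theorem 2.2]{RW} are replaced by a condition that is also necessary. The polynomial growth of $\nabla V$ is not assumed in \cite{RW}; Theorems \ref{T1} and \ref{T2} apply without it.

\paragraph{Example 2.1 (Granular media equation).} In (I), let $a=I_d$ and $\<x,\nabla V(x)\>/|x|^2\to\infty$ as $|x|\to\infty$. It\^o's formula for $|X_t|^2$ gives $\ki=\infty$, whatever the size of $W$. So if \eqref{SC} has a unique solution and it is non-degenerate, then $(E_\lambda)$ holds exactly for $\lambda\le\lambda_1$, with $\lambda_1>0$ given by \eqref{VF}. Otherwise it fails for every $\lambda>0$.

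\paragraph{Example 2.2 (Degenerate granular media equation).} In (II), $\ki>0$ for every $\gamma>0$ as soon as, for some $\kappa,C>0$,
$$\int\<x,\nabla(V+W\circledast\mu)(x)\>\mu(\d x)\ge\kappa\|\mu\|_2^2-C,\quad\mu\in\PP_2(\R^d).$$

\begin{proof} Let $\mathcal E(\mu)=\mu(V)+\frac12\mu^{\otimes2}(W)$, and let $\mu^r$ be the image of $\mu$ under $x\mapsto rx$. Then $\frac{\d}{\d r}\mathcal E(\mu^r)\ge\kappa r\|\mu\|_2^2-C/r$. Integration over $[1/\|\mu\|_2,1]$, for $\|\mu\|_2\ge1$, gives $\mathcal E(\mu)\ge\frac\kappa4\|\mu\|_2^2-C'$. So for small $\vv>0$ and large $C''$,
$$\Lambda_t:=\mathcal E(\L_{X_t})+\tfrac12\E|Y_t|^2+\vv\E\<X_t,Y_t\>+C''$$
is comparable to $1+\E|X_t|^2+\E|Y_t|^2$. By It\^o's formula, for small $\vv$ there are $c_1,c_2,c_3>0$ such that
$$\Lambda_t'\le c_1-(\gamma-\vv)\E|Y_t|^2-\vv\kappa\E|X_t|^2-\vv\gamma\E\<X_t,Y_t\>\le c_2-c_3\Lambda_t.$$
Gronwall's lemma finishes the proof.\end{proof}

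\paragraph{Example 2.3 (The gap need not be the rate).} In (I), let $d=1$, $a=1$, $W=0$ and $V(x)=x^2/2+\log\cosh x$. The drift differs from $-x$ by a bounded function, so $\ki=1$. The spectrum of $\bar L$ is discrete and $V''>1$. The Brascamp-Lieb inequality $\pi(u^2)\le\pi(u'^2/V'')$ for the first nonconstant eigenfunction therefore gives $\lambda_1>1$.

\section{Proof of Theorem \ref{T1}}

Constants may change from line to line. Those written $C_t$ depend on $t$ in a locally bounded way, and those written $C$ do not depend on the running time.

For $\mu\in\PP_2$, put $\mu_t=P_t^*\mu$. By the \emph{SDE driven by $\mu$} we mean $\d X_t=b(X_t,\mu_t)\d t+\sigma(X_t,\mu_t)\d B_t$, with an arbitrary initial value. Let $\bar X$ solve the frozen SDE with the same Brownian motion. By $(A_1)$, It\^o's formula and Gronwall's lemma, for $p\ge2$,
\begin{align}
&\W_2(P_t^*\mu,P_t^*\nu)\le C_t\W_2(\mu,\nu),\label{S1}\\
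&\E\big[|X_t-\bar X_t|^p\,\big|\F_0\big]^{1/p}\le C_{p,t}\big(|X_0-\bar X_0|+w(\mu)\big),\label{S2}\\
&\E\big[|X_t-\bar X_t|^2\,\big|\F_0\big]\le C_t\Big(|X_0-\bar X_0|^2+\int_0^tD(\mu_s)^2\d s\Big).\label{S3}
\end{align}
We use two known results. The first is the weighted Pinsker inequality \cite[Theorem 2.1]{BV}: for measurable $\varphi\ge0$,
\begin{equation}\label{BV}
|\nu-\pi|(\varphi)\le\big(2+\log\pi(\e^{2\varphi})\big)\big(\sqrt{H(\nu)}+H(\nu)\big).
\end{equation}
The second is Doob's theorem, see \cite{KS}: since the measures $\delta_x\bar P_1$ are mutually equivalent by $(A_2)$, and $\pi$ is invariant,
\begin{equation}\label{Doob}
\varphi_n(x):=\|\delta_x\bar P_n-\pi\|_{var}\to0\quad\text{for every }x.
\end{equation}
Here $\|\cdot\|_{var}$ is the total mass of the variation, so $\varphi_n\le2$.

\subsection{Some lemmas}

The first lemma is a variant of the Girsanov argument of Djellout, Guillin and Wu \cite{DGW}.

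\begin{lem}\label{L1} Let $\eta\in\PP_2$, and let $f\ge0$ be bounded with $\eta\bar P_T(f)=1$. Then
$$\W_2\big(f\cdot(\eta\bar P_T),\ ((\bar P_Tf)\cdot\eta)\bar P_T\big)^2\le C_T\,\eta\bar P_T(f\log f).$$
Consequently, $\bar P_T\e^{q|\cdot|}\le\exp(q\bar P_T|\cdot|+C_Tq^2)$ for $q>0$.
\end{lem}

\begin{proof} By lower semicontinuity of $\W_2$ we may assume $\inf f>0$. Let $\L_{\bar X_0}=\eta$, use the filtration generated by $\bar X_0$ and $B$, and put $\Q=f(\bar X_T)\P$. By martingale representation and Girsanov's theorem, there is an adapted $u$ such that $\tilde B_t=B_t-\int_0^tu_s\d s$ is a $\Q$-Brownian motion and
$$\frac12\E_\Q\int_0^T|u_s|^2\d s=\eta\bar P_T(f\log f)-\eta(\bar P_Tf\log\bar P_Tf)\le\eta\bar P_T(f\log f).$$
Let $Y$ solve the frozen SDE with noise $\tilde B$ and $Y_0=\bar X_0$. The two measures in the statement are the $\Q$-laws of $\bar X_T$ and $Y_T$. Written with $\tilde B$, the equation for $\bar X$ has the extra drift $\bar\sigma u$. Since $\bar\sigma$ is bounded, $\E_\Q|\bar X_T-Y_T|^2\le C_T\E_\Q\int_0^T|u_s|^2\d s$. This proves the first claim.

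Next take $\eta=\delta_x$, $F=|\cdot|\wedge M$ and $f=\e^{qF}/\bar P_T\e^{qF}(x)$. With $h=\bar P_T(f\log f)(x)$, the first claim gives
$$\log\bar P_T\e^{qF}(x)=q\bar P_T(fF)(x)-h\le q\bar P_TF(x)+q\sqrt{C_Th}-h\le q\bar P_TF(x)+C_Tq^2.$$
Let $M\to\infty$.\end{proof}

The next lemma recovers the frozen dynamics from the nonlinear one by adding a small mass to $\pi$.

\begin{lem}\label{L2} For $\nu\in\PP_2$, $\vv\in(0,1)$ and $t\ge0$, there is $\nu'\in\PP_2$ with
\begin{equation}\label{DIL}
P_t^*((1-\vv)\pi+\vv\nu)\ge\vv\nu',\qquad\W_2(\nu',\nu\bar P_t)\le C_t\sqrt\vv\,(1+\|\nu\|_2).
\end{equation}
Consequently, for $\kappa\in(0,\ki)$,
\begin{equation}\label{FM}
\|\delta_x\bar P_t\|_2\le C\e^{-\kappa t}|x|+C_t.
\end{equation}
\end{lem}

\begin{proof} Let $\mu=(1-\vv)\pi+\vv\nu$, and let $\nu'$ be the law at time $t$ of the SDE driven by $\mu$ and started from $\nu$. Then $P_t^*\mu\ge\vv\nu'$. As $w(\mu)\le\sqrt\vv\,w(\nu)$, \eqref{S2} gives \eqref{DIL}. For $\nu=\delta_x$ we have $\sqrt\vv\|\nu'\|_2\le\|P_t^*\mu\|_2\le C(1+\e^{-\kappa t}\sqrt\vv|x|)$. Choosing $\vv$ with $C_t\sqrt\vv\le\e^{-\kappa t}$ proves \eqref{FM}.\end{proof}

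\begin{lem}\label{L3} Let $P$ be a Markov kernel with $\pi P=\pi$. Suppose that $H(\nu P)\le\theta H(\nu)+M$ for some $\theta,M>0$ and all probability measures $\nu$. Then
$$H(\nu P)\le c_*\theta H(\nu)+C(\theta,M)\|\nu-\pi\|_{var}^2,$$
where $c_*$ is a universal constant.
\end{lem}

\begin{proof} Define $\Pi$ on $L^1(\pi)$ by $(f\pi)P=(\Pi f)\pi$. It is positive, preserves integrals, and $\Pi1=1$. Let $\nu=f\pi$ have finite entropy, and put
$$h=|f-1|,\qquad\delta=\pi(h),\qquad N=\exp\big(1+(M+1)/\theta\big).$$
If $\delta\ge1/N$, the claim follows from $M\le MN^2\delta^2$. So let $0<\delta<1/N$.

Set $\Psi(r)=r\log(1+r)$. For $r\ge0$, up to universal factors, $r\log r-r+1$ is comparable to $\Psi(|r-1|)$, and $\Psi(r)$ is comparable to $\int_0^\infty(r-2s)^+\frac{\d s}{1+s}$. Since $|\Pi f-1|\le\Pi h$, it suffices to prove
\begin{equation}\label{GO}
\int_0^\infty\frac{I(s)}{1+s}\d s\le9\theta\,\pi(\Psi(h))+(N+\theta)\delta^2,\qquad I(s):=\pi((\Pi h-2s)^+).
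\end{equation}
Let $k_s=(h-s)^+$ and $m_s=\pi(k_s)\le\delta$. Then $\Pi h\le s+\Pi k_s$, so levels with $m_s=0$ contribute nothing. The hypothesis for the density $k_s/m_s$, together with $r\log^+r\le r\log r+1$, gives
\begin{equation}\label{LV}
\pi\Big(\Pi k_s\log^+\frac{\Pi k_s}{m_s}\Big)\le\theta\,\pi\Big(k_s\log\frac{k_s}{m_s}\Big)+(M+1)m_s.
\end{equation}
Put $R=1/\delta$. We split the integral in \eqref{GO} into three ranges.

(i) Since $I(s)\le\delta$, the range $s\le N\delta$ contributes at most $N\delta^2$.

(ii) Let $N\delta\le s\le R$ and $\ell=\log(s/m_s)$. Then $\ell\ge\log(s/\delta)\ge1+(M+1)/\theta$. By \eqref{LV},
$$I(s)\le\pi\big(\Pi k_s1_{\{\Pi k_s>s\}}\big)\le\frac1\ell\Big\{\theta\pi\Big(k_s\log\frac{k_s}s\Big)+2\theta\ell m_s\Big\}\le2\theta m_s+\theta\,\frac{\pi(h\log^+(h/s))}{\log(s/\delta)}.$$
The first term contributes at most $2\theta\pi(\Psi(h))$. For the second term on $s\le1$, use $\log(s/\delta)\ge1$ and $\int_0^1h\log^+(h/s)\d s\le2\Psi(h)$. On $1\le s\le R$, use $\log(s/\delta)\ge\log R\ge\int_1^R\frac{\d s}{1+s}$ and $h\log^+(h/s)\le\Psi(h)$. So this range contributes at most $5\theta\pi(\Psi(h))$.

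(iii) For $s\ge R$ we have $\Pi h-2s\le\Pi k_R-s$. Moreover $\int_R^\infty(r-s)^+\frac{\d s}s\le r\log^+(r/R)$ and $m_R\le R$. So this range contributes at most the right side of \eqref{LV} at $s=R$. Since $M+1\le\theta\log R$ and $m\log(1/m)\le2m\log R+\delta^2$, that side is at most
$$\theta\pi(k_R\log k_R)+3\theta m_R\log R+\theta\delta^2\le4\theta\pi(\Psi(h))+\theta\delta^2.$$
Here we used that $h>R$ wherever $k_R>0$. Adding (i)--(iii) proves \eqref{GO}.\end{proof}

\begin{lem}\label{L4} If $\ki>0$, or if \eqref{EH} holds, then $\pi(\e^{\alpha|\cdot|^2})<\infty$ for some $\alpha>0$. Hence $\|\nu\|_2^2\le C(1+H(\nu))$ for all $\nu$.
\end{lem}

\begin{proof} The last claim follows from the first by the entropy inequality $\nu(F)\le H(\nu)+\log\pi(\e^F)$.

(a) Let $\ki>0$. By \eqref{FM} and Lemma \ref{L1}, there is $T$ such that
\begin{equation}\label{EM}
\bar P_T\e^{q|\cdot|}(x)\le\exp\big(q|x|/2+Cq+Cq^2\big),\quad q>0.
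\end{equation}
By iteration, $\bar P_{nT}(M\wedge\e^{q|\cdot|})(x)\le M\wedge\exp(2^{-n}q|x|+2Cq+2Cq^2)$. Integrate against $\pi$, let $n\to\infty$, and then let $M\to\infty$. This gives $\pi(\e^{q|\cdot|})\le\e^{2Cq+2Cq^2}$ for all $q>0$, which implies the claim.

(b) Assume \eqref{EH}, and fix $T$ with $H(P_T^*\mu)\le H(\mu)/8$ on $\PP_2$. Put
$$R(h)=\inf\{r\ge0:\pi(|x|>r)\le\e^{-h}\}\le\|\pi\|_2\e^{h/2}.$$
We must show $R(h)=O(\sqrt h)$. For $h\ge1$, let $f\pi$ be $\pi$ conditioned on $\{|x|\ge R(h)\}$. Then $f\le\e^h$, so $\nu_0:=(\bar P_Tf)\pi\le\e^h\pi$. Let $\nu$ be $\nu_0$ conditioned on $\{|x|\le R(h+1)\}$. This set has $\nu_0$-measure at least $1-\e^{-1}$, so $\nu\le2\nu_0$ and $H(\nu)\le h+1$.

Lemma \ref{L1} gives $\W_2(f\pi,\nu_0\bar P_T)^2\le C_Th$. By Chebyshev's inequality, $\nu\bar P_T(|x|<R(h)-C\sqrt h)\le1/4$ for a suitable $C$. Fix $\vv$ with $C_T\sqrt\vv\le1/20$ in \eqref{DIL}. Chebyshev's inequality again gives
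$$\nu'(|x|\ge r)\ge\tfrac12,\qquad r:=R(h)-C\sqrt h-\tfrac1{10}(1+R(h+1)).$$
For $\mu=(1-\vv)\pi+\vv\nu$ we have $H(\mu)\le\vv(h+1)$, and the entropy inequality yields
$$\frac\vv2\log\frac1{\pi(|x|\ge r)}\le H(P_T^*\mu)+\log2\le\frac{\vv(h+1)}8+1.$$
So for $h$ larger than some $h_0\ge2$ we have $\pi(|x|\ge r)>\e^{-h/2}$, and thus $r\le R(h/2)$. That is,
$$R(h)\le C\sqrt h+\tfrac1{10}R(h+1)+R(h/2),\quad h\ge h_0.$$
For $\delta>0$, the number $N_\delta=\sup_{h\ge1}R(h)/(\sqrt h+\delta\e^h)$ is finite, and the last display gives
$$N_\delta\le\max\{R(h_0),\ C+(\e/10+2^{-1/2})N_\delta\}.$$
Since $\e/10+2^{-1/2}<0.98$, $N_\delta$ stays bounded as $\delta\to0$.\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of (1)] Let $\kappa\in(0,\ki)$. By $(A_2)$, the joint convexity of $\Ent$ and Pinsker's inequality,
\begin{equation}\label{RG}
H(\nu\bar P_1)\le c_0w(\nu)^2,\qquad\|\nu\bar P_1-\pi\|_{var}\le C\W_1(\nu,\pi).
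\end{equation}
With \eqref{FM} and Lemma \ref{L4}, this gives $H(\nu\bar P_t)\le C\e^{-2\kappa t}H(\nu)+C_t$ for $t\ge1$. So by Lemma \ref{L3},
\begin{equation}\label{TI}
H(\nu\bar P_t)\le C\e^{-2\kappa t}H(\nu)+C_t\|\nu-\pi\|_{var}^2,\quad t\ge1.
\end{equation}
Next, $\|\nu\bar P_n-\pi\|_{var}\le2\wedge|\nu-\pi|(\varphi_n)$. Given $q\ge1$, \eqref{Doob} provides $n$ with $\log\pi(\e^{2q\varphi_n})\le1$. Then \eqref{BV} gives $\|\nu\bar P_n-\pi\|_{var}^2\le36H(\nu)/q$. Apply \eqref{TI} to $\nu\bar P_n$, choosing first $t$ and then $q$ large. We obtain $T$ such that
$$H(\nu\bar P_T)\le H(\nu)/4\quad\text{for all }\nu.$$
We finish by a discrete analogue of the argument of Otto and Villani \cite{OV}. Let $\nu_0=f_0\pi$ with $f_0$ bounded, and define $\nu_{n+1}=f_{n+1}\pi:=((\bar P_Tf_n)\pi)\bar P_T$. Each $f_n$ is bounded. By Jensen's inequality, $H(\nu_{n+1})\le H((\bar P_Tf_n)\pi)/4\le H(\nu_n)/4$, so $\nu_n\to\pi$ weakly. Lemma \ref{L1} now gives
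$$w(\nu_0)\le\sum_{n\ge0}\W_2(\nu_n,\nu_{n+1})\le\sum_{n\ge0}\sqrt{C_TH(\nu_n)}\le2\sqrt{C_TH(\nu_0)}.$$
Truncation extends this to unbounded densities.\end{proof}

\begin{proof}[Proof of (2)] Clearly $(E_\lambda)$ implies \eqref{EW} and \eqref{EH}. If \eqref{EW} holds, it extends to all $t\ge0$ by \eqref{S1}. So $\ki\ge\lambda$, and (1) applies. As in \cite{RW}, $(E_\lambda)$ then follows from $H(P_t^*\mu)\le c_0w(P_{t-1}^*\mu)^2$ and $w(\mu)^2\le CH(\mu)$.

If \eqref{EH} holds, $(A_2)$ gives $H(P_t^*\mu)\le C\e^{-2\lambda t}w(\mu)^2$ for $t\ge t_1+1$. By Lemma \ref{L4} and \eqref{S1}, $\ki\ge\lambda$. So (1) turns this bound into \eqref{EW}.\end{proof}

\begin{proof}[Proof of (3)] Take $\kappa<\kappa'<\kappa''<\ki$. By (1), \eqref{TI} for $\nu\bar P_1$, and \eqref{RG},
$$w(\nu\bar P_T)\le C\e^{-\kappa''T}w(\nu)+C_T\W_1(\nu,\pi),\quad T\ge2.$$
Fix $T$ with $C\e^{-\kappa''T}\le\e^{-\kappa'T}$. By \eqref{S3},
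$$w(P_T^*\nu)\le\e^{-\kappa'T}w(\nu)+C_T\sup_{s\le T}D(P_s^*\nu).$$
Iterating, and summing the geometric series of ratio $\e^{-(\kappa'-\kappa)T}$, proves \eqref{DF} for $t\in T\mathbb N$. The other times follow from \eqref{S1}.\end{proof}

\section{Proof of Theorem \ref{T2}}

\subsection{Linearization}

Let $\D$ be the class of $C^1$ functions with bounded gradient. For a linear functional $\eta$ on $\D$ vanishing on constants, put $|\eta|_*=\sup\{\eta(\phi):\|\nabla\phi\|_\infty\le1\}$. Thus $|\mu-\nu|_*=\W_1(\mu,\nu)$. We identify $g\in L_0^2$ with $g\pi$. The $1$-Lipschitz functions vanishing at $0$ form a compact subset of $L^2(\pi)$. Hence $|g|_*\le C\|g\|$, and weak convergence in $L_0^2$ implies convergence in $|\cdot|_*$.

\begin{lem}\label{L5} For $\nu=f\pi$ with $H(\nu)\le1$, the function $g_\nu:=2(\sqrt f-\pi(\sqrt f))$ satisfies
$$\|g_\nu\|\le2\sqrt{H(\nu)},\qquad|\nu-\pi-g_\nu|_*\le CH(\nu)^{3/4}.$$
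\end{lem}

\begin{proof} Let $q=(\sqrt f-1)^2$. The classical bound $\pi(q)\le H(\nu)$ gives the first claim. We have $f-1-g_\nu=q-\pi(q)$ and $q\le|f-1|$. By \eqref{BV} and Lemma \ref{L4}, $\pi(q|\cdot|^2)\le C\sqrt{H(\nu)}$. By the Cauchy-Schwarz inequality, $|q-\pi(q)|_*\le\pi(q|\cdot|)+C\pi(q)\le CH(\nu)^{3/4}$.\end{proof}

Given $0<\vv_n\to0$, we say that a sequence $(\mu^n)$ has \emph{direction} $g\in L_0^2$ if
$$h:=\limsup_n\vv_n^{-1}\sqrt{H(\mu^n)}<\infty,\qquad|\vv_n^{-1}(\mu^n-\pi)-g|_*\to0.$$
By Lemma \ref{L5} and weak compactness, every sequence with $h<\infty$ has a subsequence with a direction, and any direction satisfies $\|g\|\le2h$. Conversely, every $g\in L_0^2$ is the direction of a sequence with $h\le\|g\|$. Indeed, take $(1+\vv_ng_n)\pi$ with $g_n\to g$ in $L_0^2$ and $\vv_n\|g_n\|_\infty\le1$.

\begin{lem}\label{L6} For $g\in L_0^2$ and $t\ge0$ there is a functional $\eta_t^g$ on $\D$, linear in $g$, such that for every sequence $(\mu^n)$ with direction $g$,
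$$\eta_t^n(\phi):=\vv_n^{-1}(P_t^*\mu^n-\pi)(\phi)\to\eta_t^g(\phi),\quad\phi\in\D.$$
For $\phi=\beta(x,\cdot)$ the convergence is locally uniform in $x$.
\end{lem}

\begin{proof} Let $\bar X$ be the frozen process with $\L_{\bar X_0}=\pi$. Consider the linear system, with $v_0=0$,
\begin{align*}
\d v_t&=\{\nabla_{v_t}\bar b(\bar X_t)+\eta_t(\beta^b(\bar X_t,\cdot))\}\d t+\{\nabla_{v_t}\bar\sigma(\bar X_t)+\eta_t(\beta^\sigma(\bar X_t,\cdot))\}\d B_t,\\
\eta_t(\phi)&=\pi(g\bar P_t\phi)+\E\<\nabla\phi(\bar X_t),v_t\>.
\end{align*}
By \eqref{S2}, $\bar P_t\phi$ is $C_t\|\nabla\phi\|_\infty$-Lipschitz. Moreover, $\<\nabla_v\bar b,v\>^++\|\nabla_v\bar\sigma\|^2\le K|v|^2$, and $\eta_t(\beta(x,\cdot))$ is continuous in $x$ and bounded by $C_t|g|_*+C\E|v_t|$. So Picard iteration gives a unique solution with $\E|v_t|^2$ locally bounded. It is linear in $g$, and we set $\eta_t^g=\eta_t$.

Write $\mu^n=f_n\pi$ and $\mu_t^n=P_t^*\mu^n$. Let $X^n$ solve the SDE driven by $\mu^n$ with $X_0^n=\bar X_0$, and put $v^n=(X^n-\bar X)/\vv_n$. By the Talagrand inequality, $w(\mu^n)=O(\vv_n)$. So \eqref{S2} gives $\E[|v_t^n|^2|\F_0]\le C_t$. Since $\pi(|f_n-1|)\to0$, we obtain
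\begin{equation}\label{ET}\begin{split}
\eta_t^n(\phi)&=\vv_n^{-1}(\mu^n-\pi)(\bar P_t\phi)+\vv_n^{-1}\E\big[f_n(\bar X_0)\{\phi(X_t^n)-\phi(\bar X_t)\}\big]\\
&=\eta_t(\phi)+\E\<\nabla\phi(\bar X_t),v_t^n-v_t\>+o(1).
\end{split}\end{equation}
The error is uniform over any family of $\phi$ whose gradients are uniformly bounded and locally equicontinuous. It therefore suffices to show that the locally bounded function $u(t):=\limsup_n\E|v_t^n-v_t|$ vanishes.

The process $\bar X+\vv_nv$ solves the SDE driven by $\mu^n$ up to the error $-\vv_nr^n$ in the coefficients, where
$$r_t^n=\frac{(b,\sigma)(\bar X_t+\vv_nv_t,\mu_t^n)-(\bar b,\bar\sigma)(\bar X_t)}{\vv_n}-\nabla_{v_t}(\bar b,\bar\sigma)(\bar X_t)-\eta_t(\beta(\bar X_t,\cdot)).$$
Let $\tau=\inf\{t:|\bar X_t|+|v_t|\ge R\}$. By $(A_3)$ and \eqref{ET}, on $\{t<\tau\}$ we have $|r_t^n|\le c_n(t)$ for deterministic functions $c_n$. These are bounded on compact intervals uniformly in large $n$, and $\limsup_nc_n(t)\le Cu(t)$ with $C$ independent of $R$. By $(A_1)$, It\^o's formula, and the lemmas of Gronwall and Fatou,
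$$\limsup_n\E|v_{t\wedge\tau}^n-v_{t\wedge\tau}|^2\le C_t\int_0^tu(s)^2\d s.$$
Also $\E[|v_t^n-v_t|1_{\{\tau<t\}}]\le C_t\P(\tau<t)^{1/2}$. Letting $R\to\infty$ gives $u(t)^2\le C_t\int_0^tu(s)^2\d s$, so $u=0$.\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(1)] By $(A_2)$ and the Talagrand inequality, $H(P_1^*\mu)\le CH(\mu)$. So if $(\mu^n)$ has direction $g$, every subsequence of $(P_1^*\mu^n)$ has a further subsequence with a direction. By Lemma \ref{L6} this direction is $\eta_1^g$. Thus $Sg:=\eta_1^g$ defines a bounded operator on $L_0^2$ with the required property, and $(P_k^*\mu^n)$ has direction $S^kg$. Uniqueness follows by density.

Apply \eqref{S3} with a $\W_1$-optimal coupling of $\mu$ and $\pi$ at time $0$, take square roots and then expectations. Since $D\le C\W_1(\cdot,\pi)+C\varrho$, Gronwall's lemma gives
\begin{equation}\label{D1}
\sup_{t\le1}D(\mu_t)\le C\W_1(\mu,\pi)+C\sup_{t\le1}\varrho(\mu_t).
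\end{equation}
Hence $\limsup_n\vv_n^{-1}\sup_{t\le1}D(P_t^*\mu^n)\le C|g|_*$. In particular, for some $L>0$,
\begin{equation}\label{SW}
|Sg|_*\le\e^L|g|_*.
\end{equation}
Let $\kappa\in(0,\ki)$ and $k\ge1$. By $(A_2)$, \eqref{DF} at time $k-1$, and the Talagrand inequality,
\begin{equation}\label{KEY}
\limsup_n\vv_n^{-1}\sqrt{H(P_k^*\mu^n)}\le C\e^{-\kappa k}h+C\max_{0\le j<k}\e^{-\kappa(k-j)}|S^jg|_*,
\end{equation}
where $C$ depends neither on $k$ nor on the sequence. Taking a sequence with $h\le\|g\|$, we find
\begin{equation}\label{LY}
\|S^kg\|\le C\e^{-\kappa k}\|g\|+C\e^{Lk}|g|_*.
\end{equation}
This is an inequality of Doeblin-Fortet type, and we conclude as in \cite{He}. If $\Pi_m$ are finite rank orthogonal projections increasing to $I$, then $\sup_{\|g\|\le1}|g-\Pi_mg|_*\to0$. So the essential norm of $S^k$ is at most $C\e^{-\kappa k}$. Hence the essential spectral radius of $S$ is at most $\e^{-\kappa}$, for every $\kappa\in(0,\ki)$.\end{proof}

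\subsection{From local to global convergence}

\begin{lem}\label{L7} If $\sup_n\|\mu^n\|_2<\infty$ and $t_n\to\infty$, then $(P_{t_n}^*\mu^n)$ is relatively compact in $\W_2$, and its accumulation points have finite moments of all orders.
\end{lem}

\begin{proof} Take $T$ as in \eqref{EM}. That bound shows that, for $\bar X_0=x$, the variable $(|\bar X_T|-|x|/2)^+$ has moments bounded uniformly in $x$. The family $\{P_t^*\mu^n\}_{t,n}$ is bounded in $\PP_2$, so we may assume $t_n\in T\mathbb N$. Let $X$ solve \eqref{E} with initial law $\mu^n$. Applying \eqref{S2} on each interval $[jT,(j+1)T]$, and then Minkowski's inequality, gives
$$\E\big[|X_{kT}|^p\,\big|\F_0\big]^{1/p}\le2^{-k}|X_0|+C_p,\quad p\ge2.$$
Therefore, uniformly in $n$,
$$\E\big[|X_{kT}|^p1_{\{|X_0|\le2^k\}}\big]\le(1+C_p)^p,\qquad\E\big[(1+|X_{kT}|^2)1_{\{|X_0|>2^k\}}\big]\le C4^{-k}.$$
With $k=t_n/T\to\infty$, these bounds give uniform integrability of $|\cdot|^2$ along the sequence, and the bound $(1+C_p)^p$ for the $p$-th moment of any accumulation point.\end{proof}

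\begin{lem}\label{L8} Assume {\rm(a)}, and let $0<\lambda<\ki$. If for some $\delta>0$,
\begin{equation}\label{LOC}
w(P_t^*\mu)\le C\e^{-\lambda t}w(\mu),\quad t\ge0,
\end{equation}
whenever $w(\mu)<\delta$, then $(E_\lambda)$ holds.
\end{lem}

\begin{proof} We claim that trajectories starting in a bounded subset of $\PP_2$ enter $\{w<\delta\}$ within a bounded time. Otherwise there is a bounded sequence $(\mu^n)$ with $w(P_t^*\mu^n)\ge\delta$ for $t\le2n$. By Lemma \ref{L7}, a subsequence of $P_n^*\mu^n$ converges in $\W_2$ to some $\nu$. By \eqref{S1}, $w(P_t^*\nu)\ge\delta$ for all $t$. But (a) and Lemma \ref{L7} give $\liminf_{t\to\infty}w(P_t^*\nu)=0$, a contradiction.

By the claim and \eqref{S1}, \eqref{LOC} holds on each bounded set, with a constant depending on the set. Now let $\|\mu\|_2\ge1+2\|\pi\|_2$, so that $\|\mu\|_2\le2w(\mu)$, and put $t_\mu=\lambda^{-1}\log\|\mu\|_2$. Since $\lambda<\ki$, we have $w(P_t^*\mu)\le C\e^{-\lambda t}\|\mu\|_2$ for $t\le t_\mu$. In particular, $P_{t_\mu}^*\mu$ lies in a fixed bounded set. So for $t\ge t_\mu$,
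$$w(P_t^*\mu)\le C\e^{-\lambda(t-t_\mu)}=C\e^{-\lambda t}\|\mu\|_2.$$
Thus \eqref{EW} holds, and Theorem \ref{T1}(2) applies.\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(2)] If $(E_\lambda)$ holds with $\lambda>0$, then (a) holds and $\ki\ge\lambda$. Applying $(E_\lambda)$ to a sequence with direction $g$ and $h\le\|g\|$ gives
\begin{equation}\label{NEC}
\|S^k\|\le2\sqrt c\,\e^{-\lambda k},\quad k\ge1.
\end{equation}
So $\lambda_1\ge\lambda$, and (b) holds.

Conversely, assume (a) and (b). By (1), the spectrum of $S$ outside the disc of radius $\e^{-\ki}<1$ consists of eigenvalues. So (b) gives $\lambda_1>0$. Let $0<\lambda<\kappa<\min\{\lambda_1,\ki\}$. Then $|S^jg|_*\le C\e^{-\kappa j}\|g\|$, so the right side of \eqref{KEY} is at most $C'\e^{-\kappa k}h$. Fix $k$ with $C'\e^{-\kappa k}<\e^{-\lambda k}$. We claim that for some $\delta>0$,
$$H(P_k^*\mu)\le\e^{-2\lambda k}H(\mu)\quad\text{whenever }H(\mu)\le\delta.$$
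Otherwise there are counterexamples $\mu^n$ with $\vv_n^2:=H(\mu^n)\to0$. A subsequence has a direction, with $h=1$, and this contradicts \eqref{KEY}.

Iterating the claim, and using $(A_2)$, the Talagrand inequality and \eqref{S1}, we obtain \eqref{LOC} near $\pi$. Lemma \ref{L8} gives $(E_\lambda)$.\end{proof}

\subsection{Attainment of the optimal rate}

\begin{proof}[Proof of Theorem \ref{T2}(3)] Necessity follows from \eqref{NEC}. For sufficiency, write $\lambda=\lambda_1$ and assume $\|S^k\|\le C\e^{-\lambda k}$.

(i) We first record Duhamel's formula. If $D(\mu_s)$ is bounded on $[0,t]$, then
\begin{equation}\label{DU}
\mu_t(\phi)=\mu_0(\bar P_t\phi)+\int_0^t\mu_s\big(\<b(\cdot,\mu_s)-\bar b,\nabla\bar P_{t-s}\phi\>\big)\d s,\quad\phi\in\D.
\end{equation}
Indeed, as $\bar b,\bar\sigma\in C^1$, the frozen solution is continuously differentiable in probability in its initial point. Its difference quotients are bounded in $L^2$ by \eqref{S2}. So $\nabla\bar P_t\phi(x)$ exists, is continuous in $(t,x)$, and is bounded by $C_t\|\nabla\phi\|_\infty$. Let $X$ solve \eqref{E}, and start $\bar X$ from $X_s$ at time $s$. The increment of $s\mapsto\mu_s(\bar P_{t-s}\phi)$ over $[s,s+r]$ is
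$$\E\big[\bar P_{t-s-r}\phi(X_{s+r})-\bar P_{t-s-r}\phi(\bar X_{s+r})\big].$$
Since the two equations have the same noise coefficient, $(X_{s+r}-\bar X_{s+r})/r$ is bounded in $L^2$. As $r\downarrow0$, it tends in probability to $b(X_s,\mu_s)-\bar b(X_s)$. So this function of $s$ is Lipschitz, and its right derivative is the integrand in \eqref{DU}.

Applying \eqref{DU} to a sequence with direction $g$, and using Lemma \ref{L6}, we get
\begin{equation}\label{DL}
\eta_t^g(\phi)=\pi(g\bar P_t\phi)+\int_0^t\d s\int\big\<\eta_s^g(\beta^b(x,\cdot)),\nabla\bar P_{t-s}\phi(x)\big\>\pi(\d x).
\end{equation}

(ii) Fix $\kappa\in(\lambda,\ki)$ and $\alpha=\lambda/(4L+4\lambda)$. Choose $\lambda'<\lambda$ with
\begin{equation}\label{LP}
\lambda'>\max\{5\lambda/6,\ \lambda-\alpha(\kappa-\lambda)\}.
\end{equation}
By (2), $(E_{\lambda'})$ holds. Let $w(\mu)$ be small, and for $j\ge1$ put
$$\delta_j=\e^{-\lambda'j}w(\mu),\qquad g_j=g_{\mu_j},\qquad r_j=g_{j+1}-Sg_j.$$
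On $[j,j+1]$ we have $\|\mu_s-\pi\|_{var}+D(\mu_s)\le C\delta_j$ and $\varrho(\mu_s)\le C\delta_j^2$. Subtract \eqref{DL} for $g_j$ from \eqref{DU} started at $\mu_j$. By Lemma \ref{L5}, $z(t):=|\mu_{j+t}-\pi-\eta_t^{g_j}|_*$ satisfies
$$z(t)\le C\delta_j^{3/2}+C\delta_j^2+C\int_0^tz(s)\d s,\quad t\le1.$$
Gronwall's lemma and Lemma \ref{L5} give
$$\|r_j\|\le C\delta_j,\qquad|r_j|_*\le C\delta_j^{3/2}.$$

(iii) Let $m=\lfloor\alpha j\rfloor$. For $n\ge m$, use $|S^nr_j|_*\le C\e^{-\lambda(n-m)}\|S^mr_j\|$ and \eqref{LY}. For $n<m$, use \eqref{SW}. In both cases,
$$\e^{\lambda n}|S^nr_j|_*\le a_j:=C\e^{-\alpha(\kappa-\lambda)j}\delta_j+C\e^{\lambda j/4}\delta_j^{3/2}.$$
By \eqref{LP}, $\sum_j\e^{\lambda j}a_j\le Cw(\mu)$. Since $g_k=S^{k-1}g_1+\sum_{j=1}^{k-1}S^{k-1-j}r_j$, it follows that
$$\W_1(\mu_k,\pi)\le|g_k|_*+C\delta_k^{3/2}\le C\e^{-\lambda k}w(\mu).$$
By \eqref{D1}, $D(\mu_t)\le C\e^{-\lambda t}w(\mu)$ for all $t\ge0$. Now \eqref{DF} gives \eqref{LOC} near $\pi$, and Lemma \ref{L8} finishes the proof.\end{proof}

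\section{Proof of Theorem \ref{T3}}

Let $Z=X$ and $\Theta={\rm id}$ in case (I). Let $Z=(X,Y)$ and $\Theta(x,y)=(x,-y)$ in case (II). For $\rho\in\PP_2$, put $\bar V=V+W\circledast\rho$. Let $m=\e^{-\bar V}\d x$ in (I), and $m=\e^{-\bar V}\d x\otimes N(0,I_d)$ in (II). The diffusion with potential $\bar V$ is non-explosive. It is classical that it preserves $m$, and is reversible with respect to $m$ up to $\Theta$. So solutions of \eqref{SC} give invariant measures.

Conversely, let $\pi\in\PP_2$ be invariant with position marginal $\rho$. By \eqref{Doob} and Fatou's lemma, $m(F)\ge m(1)\pi(F)$ for bounded $F\ge0$. Hence $m$ is finite and $\pi=m/m(1)$, which is \eqref{SC}.

Both (1) and (2) imply that $\ki>0$ and that there is exactly one invariant measure $\pi\in\PP_2$. We assume this from now on, and check conditions (a) and (b) of Theorem \ref{T2}.

\subsection{The free energy}

Put $\Phi(\mu)=H(\mu)+\frac12\mu^{\otimes2}(\tilde W)$. This functional is lower semicontinuous in $\W_2$, and $\Phi(\pi)=0$. Its decay is well known for smooth solutions. To avoid regularity questions, we derive it from the time reversal identity of Crooks \cite{Cr}.

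\begin{lem}\label{L9} Let $\mu$ have finite entropy and finite moments of all orders, and let $T>0$. Then $\Phi(P_T^*\mu)\le\Phi(\mu)$, with equality only if $\mu=\pi$.
\end{lem}

\begin{proof} Let $U_s=\tilde W\circledast\mu_s$. Then $\nabla U_s$ and $\Hess_{U_s}$ are bounded for $s\le T$. All moments of $\mu_s$ are bounded on $[0,T]$, and $b$ has polynomial growth. So by It\^o's formula and the symmetry of $\tilde W$, $U_s$ is $C^1$ in $s$, and
\begin{equation}\label{DW}
\frac{\d}{\d s}\mu_s^{\otimes2}(\tilde W)=2\mu_s(\partial_sU_s).
\end{equation}
Let $\mathbf P$ be the law on $[0,T]$ of the stationary frozen process. It is invariant under $\mathcal R:(Z_s)\mapsto(\Theta Z_{T-s})$. Let $\mathbf Q$ be the law of the solution started from $\mu$, which is the diffusion with potential $\bar V+U_s$. By Girsanov's theorem, $\mu_s=f_s\pi$ has finite entropy, and
$$\frac{\d\mathbf Q}{\d\mathbf P}=f_0(Z_0)\e^{\Sigma-J/2},\qquad J:=U_T(X_T)-U_0(X_0)-\int_0^T\partial_sU_s(X_s)\d s.$$
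Here, by It\^o's formula,
\begin{align*}
\Sigma&=\int_0^T\Big\{\frac12\bar LU_s-\frac14\<a\nabla U_s,\nabla U_s\>\Big\}(X_s)\d s&&\text{in (I)},\\
\Sigma&=-\frac1{2\gamma}\int_0^T\Big\<\nabla U_s(X_s),\ \d Y_s+\Big(\nabla\bar V+\frac12\nabla U_s\Big)(X_s)\d s\Big\>&&\text{in (II)}.
\end{align*}
In (II) the path $s\mapsto\nabla U_s(X_s)$ is Lipschitz, so the last integral is a Riemann-Stieltjes integral. If the path is replaced by its image under $\mathcal R$, and $U_s$ by $U_{T-s}$, then $\Sigma$ is unchanged and $J$ changes sign.

Let $\hat{\mathbf Q}$ be the image under $\mathcal R$ of the law of the diffusion with potential $\bar V+U_{T-s}$ and initial law $\mu_T\circ\Theta^{-1}$. Then $\d\hat{\mathbf Q}/\d\mathbf P=f_T(Z_T)\e^{\Sigma+J/2}$. By \eqref{DW},
$$0\le\Ent(\mathbf Q|\hat{\mathbf Q})=H(\mu)-H(\mu_T)-\E_{\mathbf Q}J=\Phi(\mu)-\Phi(\mu_T).$$

If equality holds, then $\mathbf Q=\hat{\mathbf Q}$. Let $L_s$ be the generator with potential $\bar V+U_s$. The forward equations of the two diffusions give
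$$\mu_s(L_s\phi)=\frac{\d}{\d s}\mu_s(\phi)=-\mu_s(\Theta L_s\Theta\phi),\quad\phi\in C_b^2.$$
In (I) this says that $\mu_s$ is constant. In (II) it gives $\mu_s(\Delta_y\phi-\<y,\nabla_y\phi\>)=0$. So for $\psi\in C_0^\infty$, the function $F(\xi)=\mu_s(\psi(x)\e^{{\rm i}\<\xi,y\>})$ satisfies $\<\xi,\nabla F\>=-|\xi|^2F$, whence $F(\xi)=F(0)\e^{-|\xi|^2/2}$. Thus the velocity is standard Gaussian and independent of the position. Then $\frac{\d}{\d s}\mu_s(\psi)=\mu_s(\<y,\nabla\psi\>)=0$, and again $\mu_s$ is constant. In both cases $\mu$ is invariant, so $\mu=\pi$.\end{proof}

\begin{lem}\label{L10} Condition {\rm(a)} holds, and $A\ge0$.
\end{lem}

\begin{proof} We use LaSalle's argument. For $\mu\in\PP_2$, let $\omega$ be the set of $\W_2$-accumulation points of $P_t^*\mu$ as $t\to\infty$. By Lemma \ref{L7} and \eqref{S1}, $\omega$ is nonempty and compact, $P_1^*\omega\subset\omega$, and its elements have all moments. By $(A_2)$ and lower semicontinuity, they have finite entropy. Let $\nu$ minimize $\Phi$ on $\omega$. Then $\Phi(P_1^*\nu)\ge\Phi(\nu)$, so $\nu=\pi$ by Lemma \ref{L9}. This proves (a).

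Next let $\mu=(1+\vv g)\pi$, with $g\in L_0^2$ bounded and $\vv$ small. Since $\Phi(P_t^*\mu)\le\Phi(\mu)$ and $\pi\in\omega$, we have
$$0=\Phi(\pi)\le\Phi(\mu)=\tfrac12\vv^2\pi(gAg)+o(\vv^2).$$
As $A$ is self-adjoint and $A1=1$, this proves $A\ge0$.\end{proof}

\subsection{The linearized operator}

The closure in $L^2(\pi)$ of $(\bar L,C_0^\infty)$ generates a contraction semigroup. In (I) this is the classical essential self-adjointness, since $a$ is bounded and uniformly elliptic. In (II) it holds for every locally Lipschitz potential that is bounded below \cite{CG}. Our $\bar V$ is bounded below because it has bounded Hessian and $\e^{-\bar V}$ is integrable. It follows that $\bar L^*=\Theta\bar L\Theta$, that $C_0^\infty$ is a core for $\bar L^*$, and that
\begin{equation}\label{DIS}
{\rm Re}\,\<\bar L^*u,u\>_{L^2(\pi)}=-\tfrac12\pi(|\sigma^*\nabla u|^2),\quad u\in{\rm Dom}(\bar L^*).
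\end{equation}
The first and second derivatives of $\mathcal Wg$ are bounded by $C\|g\|$. By Lemma \ref{L4} and the polynomial growth of $\bar b$, the operator $\mathcal W$ is Hilbert-Schmidt and $\bar L^*\mathcal W$ is bounded. Hence $\mathcal G:=\bar L^*A=\bar L^*+\bar L^*\mathcal W$ generates a $C_0$-semigroup, which preserves $L_0^2$. Its adjoint is $\mathcal G^*=A\bar L$ on ${\rm Dom}(\bar L)$.

\begin{lem}\label{L11} $S=\e^{\mathcal G}$ on $L_0^2$.
\end{lem}

\begin{proof} By Girsanov's theorem and the Talagrand inequality,
$$H(\mu_t)\le H(\mu)+C\int_0^tw(\mu_s)^2\d s\le C_tH(\mu),\quad t\ge0.$$
So, as in the construction of $S$, $g_t:=\eta_t^g$ belongs to $L_0^2$, with $\|g_t\|\le C_t\|g\|$. Let $(\mu^n)$ have direction $g$, and let $\phi\in C_0^\infty$. In
$$\mu_t^n(\phi)=\mu^n(\phi)+\int_0^t\mu_s^n\big(\bar L\phi+\<b(\cdot,\mu_s^n)-\bar b,\nabla\phi\>\big)\d s,$$
subtract the same identity for $\pi$, divide by $\vv_n$, and use Lemma \ref{L6}. The last term of the integrand tends to $-\pi(\<a\nabla\mathcal Wg_s,\nabla\phi\>)$ in (I), and to $-\pi(\<\nabla_x\mathcal Wg_s,\nabla_y\phi\>)$ in (II). By integration by parts, both equal $\pi(\mathcal Wg_s\,\bar L\phi)$. Thus
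$$\pi(g_t\phi)=\pi(g\phi)+\int_0^t\pi(g_s\,\mathcal G^*\phi)\d s.$$
By the core property this extends to $\phi\in{\rm Dom}(\mathcal G^*)$. For such $\phi$, the function $s\mapsto\pi(g_s\,\e^{(t-s)\mathcal G^*}\phi)$ is therefore constant. Hence $g_t=\e^{t\mathcal G}g$.\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}] If $Ag=0$ with $g\ne0$, then $g\in L_0^2$ and $\mathcal Gg=0$, so $Sg=g$. By Theorem \ref{T2}(2), (1) fails. Thus (1) implies (2).

Assume (2). By Lemma \ref{L10} and the compactness of $\mathcal W$, the operator $A$ is positive and invertible. Suppose that (b) fails. By Lemma \ref{L11} and the spectral mapping theorem for the point spectrum, $\mathcal Gg=zg$ for some $0\ne g\in L_0^2$ and ${\rm Re}\,z\ge0$. For $u=Ag$, \eqref{DIS} gives
$$0\le({\rm Re}\,z)\<g,Ag\>_{L^2(\pi)}=-\tfrac12\pi(|\sigma^*\nabla u|^2).$$
In (I), $u$ is therefore constant. In (II), $u$ depends only on $x$, and so does $g=u-\mathcal Wg$. Testing $\bar L^*u=zg$ against $y_i\psi(x)$ gives $\int u\,\partial_i(\psi\e^{-\bar V})\d x=0$ for all $\psi\in C_0^\infty$ and all $i$. So again $u$ is constant. Since $\pi(u)=0$, we get $Ag=0$, a contradiction. Thus (a) and (b) hold, and Theorem \ref{T2}(2) gives (1) and the optimal rate.

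Finally, in (I) the operator $\mathcal G=\bar LA$ is self-adjoint on $L_0^2$ for the equivalent inner product $\pi(gAg')$. With $u=Ag$, the Rayleigh quotient of $-\mathcal G$ is the quotient in \eqref{VF}. The spectral theorem gives \eqref{VF} and $\|S^k\|\le C\e^{-\lambda_1k}$. If $\lambda_1<\ki$, Theorem \ref{T2}(3) then yields $(E_{\lambda_1})$.\end{proof}

\end{document}
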